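\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Uniform Rabi flopping is stable only for equal scattering lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear stability of Rabi oscillations in a uniform two-component Bose-Einstein condensate at arbitrary coupling strength and amplitude. Demixing at long wavelengths is governed by an exact interaction matrix of nonlinear dressed states. On resonance we obtain the resulting criterion in closed form. It places the reversal of miscibility, known from strong driving, exactly at the self-trapping transition. Miscibility does not imply stability, however. For the coupled Gross-Pitaevskii equations with repulsive intraspecies interactions and no detuning, we prove that every periodic oscillation has exponentially growing spatial modes unless all three scattering lengths coincide. The proof uses no small parameter and rests on the singularities of the oscillation in complex time.
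\end{abstract}

\maketitle

A uniform oscillation of an extended nonlinear medium can transfer its energy to spatial patterns. Deciding whether it does so is a Floquet problem, which usually has to be treated numerically or close to a solvable limit.

Coherently coupled Bose gases pose this problem in a particularly clean form. Without coupling, two components with scattering lengths $a_{ij}$ mix if $a_{12}^2<a_{11}a_{22}$ \cite{timmermans}. Under strong driving the relevant components are dressed states, which mix if $a_{12}>(a_{11}+a_{22})/2$ \cite{search,jenkins}. Nicklas \emph{et al.} observed this reversal and pointed to the intermediate regime, where neither description applies \cite{nicklas11}. Stationary states in that regime and their instabilities have since been analyzed \cite{nicklas15,bernier}. For oscillating states, patterns seen in an experiment \cite{shibata} led Chen \emph{et al.} to compute Floquet spectra for $a_{11}=a_{22}$ and to locate three parametric resonances perturbatively \cite{chen}. This is the work closest to ours. Related instabilities have been found in birefringent fibers \cite{trillo} and on spherical shells \cite{brito}. For tunnel-coupled gases, where $a_{12}=0$, they are known from numerics and limiting cases for plasma oscillations \cite{bouchoule}, self-trapping \cite{hipolito} and $\pi$ oscillations \cite{batini}.

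Here we solve the stability problem of the uniform gas for all coupling strengths, amplitudes and ratios of scattering lengths. We obtain three results. (i) The dressed state interactions have an exact generalization to any coupling, which decides demixing at long wavelengths. (ii) On resonance this gives a closed criterion, Eq.~\eqref{crit}, containing the two conditions above as limits. For atoms starting in one bare state at density $n$, the strong driving condition is exact down to the Rabi frequency
\begin{equation}
\Omega_c=\pi\hbar n\,|a_{11}+a_{22}-2a_{12}|/M, \label{omc}
\end{equation}
where $M$ is the atomic mass. (iii) Without detuning, a Rabi oscillation is stable at all wave numbers if and only if $a_{11}=a_{22}=a_{12}$. No choice of coupling or amplitude stabilizes it otherwise. If $a_{11}+a_{22}\neq2a_{12}$, the unstable wave numbers are even unbounded.

We first specify the model. It is that of Ref.~\cite{nicklas11} without trap and losses, in any dimension, and with an optional detuning $\delta_0$. With $\hbar=M=1$,
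\begin{align}
i\partial_t\psi_j&=-\tfrac12\nabla^2\psi_j+\partial H/\partial\psi_j^*,\notag\\
H&=\tfrac12\textstyle\sum_{ij}g_{ij}n_in_j+\tfrac12\delta_0w-\tfrac12\Omega S_x. \label{gp}
\end{align}
Here $n_j=|\psi_j|^2$, $w=n_1-n_2$ and $S_x+iS_y=2\psi_1^*\psi_2$. The spin $\mathbf S=(S_x,S_y,w)$ has length $n=n_1+n_2$. We assume $\Omega,g_{11},g_{22}>0$, while $g_{12}$ is any real number. In three dimensions $g_{ij}=4\pi a_{ij}$. With
\[
g_{0,s}=\tfrac14(g_{11}+g_{22}\pm2g_{12}),\qquad g_a=\tfrac14(g_{11}-g_{22})
\]
and the shifted detuning $\Delta=\delta_0+2g_an$, we have
\[
H=\tfrac12g_0n^2+h,\qquad h=\tfrac12\left(g_sw^2+\Delta w-\Omega S_x\right).
\]
A uniform state obeys $\dot{\mathbf S}=2\nabla_{\mathbf S}h\times\mathbf S$ and conserves $n$ and the value $e$ of $h$. Since $\dot w=-\Omega S_y$, it follows that \cite{raghavan}
\begin{equation}
\dot w^2=Q(w)\equiv\Omega^2(n^2-w^2)-(g_sw^2+\Delta w-2e)^2. \label{Q}
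\end{equation}
Apart from fixed points and separatrices, the spin moves with a period $T$, and $w$ runs between two simple roots of $Q$. We call every such solution a Rabi oscillation, including the self-trapped ones.

After a factor $e^{-i\mu t}$ is removed, $\psi$ is also periodic. For a perturbation $u\,e^{i\mathbf k\cdot\mathbf r}+v^*e^{-i\mathbf k\cdot\mathbf r}$, the vector $y=(u,v)\in\mathbb C^4$ satisfies
\begin{equation}
\dot y=[-i\eps\Sigma+V(t)]\,y,\qquad \eps=k^2/2. \label{bdg}
\end{equation}
Here $\Sigma=\mathrm{diag}(1,1,-1,-1)$ and $V=-i\Sigma\mathcal H$, where $\mathcal H(t)$ is the Hermitian Hessian of $H-\mu n$. For real $\eps$ the form $y^\dagger\Sigma y$ is conserved, so the Floquet multipliers come in pairs $z,1/z^*$. We call $k$ stable if all have modulus one, and unstable otherwise. The oscillation is miscible (immiscible) if all sufficiently small $k>0$ are stable (unstable).

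To derive (i), we define dressed states through the action variables of the uniform motion \cite{arnold}, following the idea of Whitham's modulation theory \cite{whitham}. The orbit divides the Bloch sphere into two parts. Let $J/n$ be the area fraction on its lower energy side. Then $n_-=J$ and $n_+=n-J$ are actions, with angles $\theta_\pm$, and $H=E(n_+,n_-)$ near the orbit. We introduce
\begin{equation}
G_{\sigma\sigma'}=\frac{\partial^2E}{\partial n_\sigma\partial n_{\sigma'}},\qquad
\varrho_{\sigma\sigma'}(t)=\re\frac{\partial\psi^\dagger}{\partial\theta_\sigma}\frac{\partial\psi}{\partial\theta_{\sigma'}}. \label{G}
\end{equation}
The Gram matrix $\varrho$ and its time average $\bar\varrho$ are positive definite.

A perturbation $\delta\psi(t)\cos(\mathbf k\cdot\mathbf r)$, expressed by the variations $\delta\theta_\sigma$ and $\delta n_\sigma$, has the Hamiltonian $\frac12\delta n^TG\,\delta n+\eps|\delta\psi|^2$. Setting $\delta n=k\eta$ gives $\delta\dot\theta=kG\eta$ and $\dot\eta=-k\varrho(t)\delta\theta$, up to linear terms with coefficients $O(k^2)$. The propagator over one period is therefore
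\[
1+kT\begin{pmatrix}0&G\\-\bar\varrho&0\end{pmatrix}+O(k^2).
\]
The Floquet exponents are $\pm ikc_j+o(k)$, where $c_{1,2}^2$ are the eigenvalues of $\bar\varrho G$. These are real and have the same signs as those of $G$. Hence \emph{the oscillation is immiscible if $G$ has a negative eigenvalue}, and $k|c_j|$ is the corresponding growth rate to leading order. If $G>0$, the logarithm of this symplectic propagator is generated by the positive definite Hamiltonian matrix $kT[\mathrm{diag}(\bar\varrho,G)+O(k)]$. All multipliers then have modulus one, so \emph{the oscillation is miscible if $G>0$}.

For $\Omega\to\infty$, averaging over the precession gives $E=\frac12g_0n^2+\frac12\Omega(n_--n_+)+g_sn_+n_-$. This reproduces $G_{++}=G_{--}=g_0$ and $G_{+-}=(g_{11}+g_{22})/2$ \cite{search,jenkins}.

The criterion also settles (iii) for $g_s=0$. In this case $E=\frac12g_0n^2+(J-\frac n2)(\Omega^2+\Delta^2)^{1/2}$ exactly, so
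\begin{equation}
\det G=-4g_a^2\Delta^2/(\Omega^2+\Delta^2). \label{gs0}
\end{equation}
For $\delta_0=0$ this is negative unless $g_a=0$, that is, unless all $g_{ij}$ have one value $g$. For equal $g_{ij}$ a spin rotation removes the drive. The frequencies $\eps$ and $[\eps(\eps+2gn)]^{1/2}$ are then real, and all $k$ are stable \cite{chen}. From now on $g_s\neq0$.

We now evaluate the criterion on the shifted resonance $\Delta=0$, which for $g_{11}=g_{22}$ means $\delta_0=0$. Write
\[
g_s^2Q=(A-g_s^2w^2)(g_s^2w^2+B),
\]
where $A$ is the maximum of $g_s^2w^2$ on the orbit. For $B>0$ the imbalance changes sign, and for $B<0$ it is self-trapped. Let $m$ be the time average of $g_s^2w^2$, which is a ratio of complete elliptic integrals. With $r=A+B>0$ and $p=\Omega^2/r$, define
\begin{align}
D&=mr+p(A-m)(m+B)+p(m^2+AB),\notag\\
F&=p(m^2+AB)/D,\notag\\
U&=1-p(2m+B-A)/r. \label{DFU}
\end{align}
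Result (ii) states that $0<F<1$ and that the oscillation is miscible if
\begin{equation}
g_sB<0\quad\text{and}\quad g_{\rm eff}\equiv g_0+g_sF-\frac{g_a^2}{g_s}\,U>0. \label{crit}
\end{equation}
It is immiscible if either inequality is reversed.

For the proof it suffices to take $g_s=1$. Indeed, $|g_s|$ can be absorbed into the densities. Moreover, a rotation by $\pi$ about the $w$ axis turns $h$ into $-h$ with $g_s$ and $\Delta$ reversed. This exchanges $n_\pm$ and changes the sign of the contribution of $h$ to $G$.

The function $J(n,e,\Delta)$ is $n$ times the mean, over the sphere $|\mathbf S|=n$, of an indicator function that equals $\Theta(e-h)$ near the orbit. For spherical means, denoted by brackets,
\[
\partial_n^2\big(n\langle f\rangle\big)=n\langle\nabla_{\mathbf S}^2f\rangle,\qquad
2\pi n\langle f\,\delta(e-h)\rangle=\oint f\,dt .
\]
The second identity refers to the orbit considered and follows from the equation for $\dot{\mathbf S}$. Let $W=\oint w^2dt=mT$, and let subscripts on $J,T,W,E$ denote derivatives. At $\Delta=0$ we obtain
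\begin{align*}
2\pi J_e&=T, & 2\pi J_{nn}&=\tfrac14\Omega^2T_e+W_e-T,\\
2\pi J_\Delta&=-\tfrac12\textstyle\oint w\,dt, & 2\pi J_{\Delta\Delta}&=\tfrac14W_e .
\end{align*}
The integral $\oint w\,dt$ is $0$ for $B>0$ and $\pm\pi$ for $B<0$, so $J_{\Delta n}=J_{\Delta e}=0$. At fixed $\delta_0$ the density derivative is $\partial_n+2g_a\partial_\Delta$. Implicit differentiation then gives, for $E$ as a function of $n$ and $J$,
\begin{align}
E_{JJ}&=-4\pi^2T_e/T^3,\notag\\
\frac{\det G}{E_{JJ}}&=g_0+1-\frac{\Omega^2T_e}{4T}-(1+g_a^2)\frac{W_e}{T}+\frac{T_n^2}{TT_e}. \label{schur}
\end{align}

All derivatives can be expressed through $m$. Regard $T=\oint dw/\sqrt Q$ and $W$ as contour integrals depending on $A$ and $B$. Differentiation under the integral gives $\partial_A(AT-W)=\partial_B(BT+W)=T/2$. Since $T$ and $W$ are homogeneous of degrees $-\frac12$ and $\frac12$, it follows that
\[
AT_A=W_B=\frac{m-A}{2r}\,T,\qquad -BT_B=W_A=\frac{m+B}{2r}\,T .
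\]
From $A-B=4e-\Omega^2$ and $AB=\Omega^2n^2-4e^2$ we find $\partial_eA=2-2p$, $\partial_eB=-2-2p$ and $\partial_nA=\partial_nB=2pn$. Put $d=A-B$ and $K=md+2AB$, so that $D=mr+pK$ and $4pn^2=r+2dp+rp^2$. Then
\[
\frac{T_e}{T}=\frac{D}{ABr},\qquad \frac{T_n}{T}=-\frac{pnK}{ABr},\qquad \frac{W_e}{T}=U .
\]
The second line of Eq.~\eqref{schur} becomes $g_0-g_a^2U$ plus
\[
\frac{p\,[\,4AB(2m-d)D-rD^2+(r+2dp+rp^2)K^2\,]}{4ABrD}.
\]
Because $r^2=d^2+4AB$, the terms of order $p$ and $p^2$ in the bracket cancel. What remains is $4ABr(m^2+AB)$, so the fraction equals $F$.

To fix the signs, note that $\max(0,-B)<m<A$. For $B>0$ clearly $m^2+AB>0$. For $B<0$ the substitution $w\to\sqrt{|AB|}/w$ preserves the oscillation interval and $|dw|/\sqrt Q$. Thus $m$ is also the average of $(w^2+|AB|/w^2)/2$, and $m>\sqrt{|AB|}$. All three terms of $D$ in Eq.~\eqref{DFU} are therefore positive, and $0<F<1$. Restoring $g_s$, we see that $E_{JJ}$ has the sign of $-g_sB$ and that $\det G=E_{JJ}\,g_{\rm eff}$. This proves (ii).

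For $g_{11}=g_{22}=g$ and $g_{12}>-g$ one has $g_{\rm eff}=(1-F)g_0+Fg>0$. Hence every self-trapped oscillation follows the bare miscibility condition $g_{12}<g$, and every other oscillation follows the dressed condition $g_{12}>g$. A similar distinction between rotating and librating solutions is known for Klein-Gordon waves \cite{jones}.

For general $g_{ij}$ and atoms starting in \ket{1}, we have $A=g_s^2n^2$, $B=\Omega^2-g_s^2n^2$ and $U=2(A-m)/r\in(0,2)$. Thus $B$ changes sign at $\Omega_c=|g_s|n$, which is Eq.~\eqref{omc}. If $g_s<0$, then $g_{\rm eff}>g_0+g_s>0$, and the gas is immiscible below $\Omega_c$ and miscible above. If $g_s>0$, it is immiscible above $\Omega_c$, and below $\Omega_c$ the sign of $g_{\rm eff}$ decides. This sign is positive throughout if $g_0g_s\ge2g_a^2$, which holds amply for the values $(a_{11},a_{22},a_{12})=(95.0,100.4,94)\,a_{\rm B}$ of Ref.~\cite{nicklas11}. For $\Omega\to0$ one finds $F\to0$, $U\to1$ and $4g_sg_{\rm eff}\to g_{11}g_{22}-g_{12}^2$, the bare criterion.

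We turn to (iii) for $g_s\neq0$. Suppose that all $\eps>\eps_0>0$ are stable. We show that this constrains the poles of $w$ at complex times in a way that positive $g_{11},g_{22}$ cannot satisfy. Equation~\eqref{bdg} is a Dirac equation in time with spectral parameter $\eps$. The idea of relating spectral gaps to poles comes from the theory of elliptic finite-gap potentials \cite{gesztesy}. That theory concerns $2\times2$ systems and both signs of $\eps$, whereas we have a $4\times4$ system and information only for $\eps>0$. We therefore give a direct argument.

We begin by separating particle and hole solutions, using standard ideas of Krein and Weyl theory \cite{yakubovich,clark}. For real $t$ and nonreal $\eps$,
\[
\frac{d}{dt}\,y^\dagger\Sigma y=2\im\eps\,|y|^2 ,
\]
so no multiplier has modulus one. The solutions split into those decaying for $t\to+\infty$ and those decaying for $t\to-\infty$. The form $y^\dagger\Sigma y$ is positive definite on one of these spaces and negative definite on the other. Both are thus two-dimensional, and they are graphs $v=Zu$ and $u=\tilde Zv$ with $\|Z\|,\|\tilde Z\|<1$. The projector onto the positive space along the negative one is
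\begin{equation}
P=\begin{pmatrix}1&0\\Z&0\end{pmatrix}\begin{pmatrix}1&\tilde Z\\Z&1\end{pmatrix}^{-1},\quad
\dot P=[-i\eps\Sigma+V,P]. \label{P}
\end{equation}

Stability makes $P$ holomorphic across the real axis. Near $\eps_*>\eps_0$, write the multipliers as $e^{-i\omega_jT}$, where the $\omega_j$ are Puiseux series in $\eps-\eps_*$. All branches are real on both sides of $\eps_*$, which excludes fractional powers. Each $\omega_j$ is therefore holomorphic, and it is nonreal off the axis. By reflection, $\im\omega_j/\im\eps$ has the same sign above and below the axis. In both half-planes the positive space belongs to the two branches for which this ratio is positive. These differ from the other two branches in a punctured disk, where $P$, $Z$ and $\tilde Z$ are consequently holomorphic. Being bounded, $Z$ and $\tilde Z$ extend to $\eps_*$, and the maximum principle keeps their norms below one. Hence $P$ is holomorphic on $\mathbb C\setminus(-\infty,\eps_0]$.

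Its behavior at large $\eps$ follows from the Riccati equation
\begin{align}
\dot Z&=2i\eps Z+\mathcal R_V(Z),\notag\\
\mathcal R_V(Z)&=V_{21}+V_{22}Z-ZV_{11}-ZV_{12}Z, \label{ric}
\end{align}
where $V_{ij}$ are $2\times2$ blocks. It has a unique formal solution $\sum_{l\ge1}Z_l(t)\eps^{-l}$, whose coefficients are polynomials in the blocks of $V$ and their derivatives. A periodic solution of $\dot\xi=2i\eps\xi+f$ obeys $\sup\|\xi\|\le\sup\|f\|/(2|\im\eps|)$. Applied to $Z$ minus a partial sum, this shows that the series is asymptotic to $Z$ on every nonreal ray, uniformly in real $t$. The same holds for $\tilde Z$, and so $P\sim\sum_{l\ge0}P_l\eps^{-l}$ on such rays, with $P_0=(1+\Sigma)/2$. The partial sum $P^{(N)}$ solves Eq.~\eqref{P} up to the residual $\eps^{-N}(\dot P_N-[V,P_N])$.

Next we continue in time. By Eq.~\eqref{Q}, $w$ is meromorphic, with simple poles of residue $\pm i/g_s$. The uniform equation
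\[
i\dot\psi=\big[g_0n+g_aw-\mu+(g_sw+\tfrac12\Delta)\sigma_z-\tfrac12\Omega\sigma_x\big]\psi
\]
is linear for given $w$. Thus $\psi$, the continuation $\phi$ of $\psi^*$, and $V$ extend along every path avoiding the poles. Let $t_p$ be any pole with $\im t_p<0$, and put $\tau=t-t_p$. We define $\alpha=g_0/g_s$ and $\beta=\pm g_a/g_s$ for the residue $\pm i/g_s$. Exchanging the components reverses $w$ and $g_a$, so we may take the upper sign.

From $\Omega S_x=g_sw^2+\Delta w-2e$ and $\Omega S_y=-\dot w$ we get $S_x+iS_y\simeq-2/(g_s\Omega\tau^2)$. Therefore
\[
\frac{\psi_2}{\psi_1}=\frac{S_x+iS_y}{n+w}\simeq\frac{2i}{\Omega\tau},\qquad
\frac{\phi_1}{\phi_2}=\frac{S_x+iS_y}{n-w}\simeq-\frac{2i}{\Omega\tau}.
\]
The logarithmic derivatives of $\psi_j$ and $\phi_j$ then have at most simple poles. Each of these functions is a power of $\tau$ times a holomorphic factor that is nonzero at $\tau=0$. After the replacement $u_j\to\psi_ju_j$, $v_j\to\phi_jv_j$, Eq.~\eqref{bdg} reads
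\begin{equation}
i\dot u_1=\eps u_1+\sum_jg_{1j}n_j(u_j+v_j)-\frac{\Omega\psi_2}{2\psi_1}(u_2-u_1). \label{rel}
\end{equation}
The other three equations follow from $1\leftrightarrow2$ and from $(i,u,v,\psi)\to(-i,v,u,\phi)$. The coefficient matrix has a simple pole, whose residue we call $R$. To avoid zeros of $\psi_j,\phi_j$ elsewhere, we rescale only by their leading terms at $t_p$. This leaves the residue unchanged, so that from now on $V=R/\tau$ plus a holomorphic part. The rescaling is diagonal and independent of $\eps$, and it preserves the expansions above. By Eq.~\eqref{ric} and induction, $Z_l$, $\tilde Z_l$ and $P_l$ have poles of order at most $l$ at $t_p$.

The central step carries the expansion of $P$ to the vicinity of the pole. Choose angles $0<\chi_1<\chi_2<\pi$ such that the closed triangle with apex $t_p$, sides along $e^{i\chi_{1,2}}$ and base on the real axis contains no other pole. This remains true when the apex is moved to $t_p+\tau$ with $\im\tau\ge0$ and $0<|\tau|\le\tau_0$, for small $\tau_0$. The union of these triangles is simply connected, and we continue $P$ into it by Eq.~\eqref{P}. Fix $\eps_1>\eps_0$ and consider the sector
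\[
\mathcal S=\{\,|\eps|\ge\eps_1,\ -\chi_1\le\arg\eps\le\pi-\chi_2\,\}.
\]
It contains all large positive $\eps$ and has opening less than $\pi$.

For $\eps$ on either edge of $\mathcal S$, one of the two sides $t=t_p+\tau+\ell e^{i\chi_j}$, $\ell\ge0$, has real $\eps\,dt$. Along this side the term $-i\eps\Sigma$ preserves the norm. Furthermore $|t-t_p|\ge c(|\tau|+\ell)$, so $2\|V\|\le\kappa/(|\tau|+\ell)$, with constants $c,\kappa>0$ independent of $\tau$. On the base, $P-P^{(N)}=O(|\eps|^{-N})$. For $N>\kappa$, Gronwall's inequality gives at the apex
\begin{align}
\|P-P^{(N)}\|&\le\frac{C}{|\eps|^N}\left[\frac1{|\tau|^{\kappa}}+\int_0^\infty\!\frac{(1+\ell/|\tau|)^\kappa\,d\ell}{(|\tau|+\ell)^{N+1}}\right]\notag\\
&\le C_N|\eps\tau|^{-N}, \label{key}
\end{align}
where $C_N$ does not depend on $\tau$. The same bound holds on the arc $|\eps|=\eps_1$, where $\eps\Sigma$ contributes only a bounded factor.

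We now use the Phragm\'en-Lindel\"of theorem \cite{titchmarsh}: a function that is holomorphic and $O(e^{C|\eps|})$ in a sector of opening less than $\pi$ is bounded by its supremum on the boundary. Applied to $\eps Z$ and $\eps\tilde Z$ on the base, it shows that $P$ is bounded there for $\eps\in\mathcal S$. By Eq.~\eqref{P}, $P(t_p+\tau,\eps)$ then grows at most exponentially in $|\eps|$ for each $\tau$. A second application, to $(\eps\tau)^N(P-P^{(N)})$, extends Eq.~\eqref{key} to all of $\mathcal S$ with the same $C_N$.

We can therefore set $\tau=s/\eps$ and let $\eps\to+\infty$. By Eq.~\eqref{key}, a subsequence of the projectors converges to a solution of $d\Pi/ds=[-i\Sigma+R/s,\Pi]$. This limit has an asymptotic series $P_0+O(1/s)$ in powers of $1/s$ in the whole closed half-plane $\im s\ge0$. For large $|s|$ its range is a graph $v=\zeta(s)u$, where
\begin{equation}
d\zeta/ds=2i\zeta+\mathcal R_R(\zeta)/s, \label{zeta}
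\end{equation}
and $\zeta$ is asymptotic to the unique formal solution without constant term.

For $\im s\le0$ and large $|s|$, a solution of Eq.~\eqref{zeta} is given by
\[
\zeta_0(s)=i\int_0^\infty e^{-2\ell}\,\frac{\mathcal R_R(\zeta_0(s-i\ell))}{s-i\ell}\,d\ell .
\]
Since $|s-i\ell|\ge|s|$, this equation is a contraction on $\|\zeta_0\|\le1$. The $N$th partial sum of the formal solution satisfies it up to $O(|s|^{-N-1})$, so $\zeta_0$ has the same asymptotic series as $\zeta$. On each real half-line, $\zeta-\zeta_0$ obeys a linear equation with coefficient $2i+O(1/s)$. It is either zero or bounded below by a power of $|s|$. As it decays faster than every power, it is zero. The two solutions thus join to a single function that is holomorphic at $s=\infty$ and vanishes there.

It remains to see what this implies for the interactions. Put $x=-is$, $u_\pm=(u_1\pm u_2)/2$, $v_\pm=(v_1\pm v_2)/2$ and $d_\pm=u_\pm+v_\pm$. Inserting $n_1\simeq-n_2\simeq i/(2g_s\tau)$ into Eq.~\eqref{rel} gives the limiting system $y'=(\Sigma+R/x)y$ explicitly:
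\begin{align}
u_+'&=u_++(\beta d_++\alpha d_-+u_-)/x,\notag\\
u_-'&=u_-+(d_++\beta d_-+u_-)/x,\notag\\
v_+'&=-v_+-(\beta d_++\alpha d_-+v_-)/x,\notag\\
v_-'&=-v_--(d_++\beta d_--v_-)/x. \label{inner}
\end{align}
On the graph $v=\zeta u$, the equation for $e^{-x}u$ has a regular singular point at infinity. Its exponents are the eigenvalues of $\left(\begin{smallmatrix}\beta&\alpha+1\\1&\beta+1\end{smallmatrix}\right)$. We take one with the least real part,
\begin{equation}
\nu=\beta+\tfrac12-\sqrt{\alpha+5/4}. \label{nu}
\end{equation}
Since $\nu-1,\nu-2,\dots$ are not eigenvalues, there is a convergent Frobenius solution $u=e^xx^\nu(u^{(0)}+u^{(1)}/x+\cdots)$ \cite{coddington}. The eigenvector $u^{(0)}$ has $u^{(0)}_-\neq0$, because $u^{(0)}_+=(\nu-\beta-1)u^{(0)}_-$.

With $X=d_-/x$ and $Y=d_+$ one has $u_--v_-=xX'$ and $u_+-v_+=Y'-X'$, and Eq.~\eqref{inner} becomes
\begin{align}
X''&=(1+2\beta/x)X+2Y/x^2,\notag\\
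Y''-X''&=(1+2\beta/x)Y+(2\alpha+1)X. \label{XY}
\end{align}
For the Frobenius solution, $x^{1-\nu}e^{-x}X$ is holomorphic and nonzero at infinity. It continues as a single-valued function to all $x\neq0$ and grows at most like a power at the regular singular point $x=0$. It is therefore a polynomial in $1/x$. If $X\simeq x^l$ at the origin, the first equation gives $Y=\frac12l(l-1)x^l+O(x^{l+1})$. The second then requires $(l+1)l(l-1)(l-2)=0$. As $\nu-1-l$ is the degree of the polynomial, $\nu$ is a nonnegative integer.

Now recall that $g_{11},g_{22}=g_s(\alpha+1\pm2\beta)$ are positive. If $\nu=0$, then $X=e^x/x$ and $Y=e^x(1/x-1-\beta)$. The second line of Eq.~\eqref{XY} forces $\beta=0$ and $\alpha=-1$, so $g_{11}=g_{22}=0$, which is excluded. If $\nu=1$, Eq.~\eqref{nu} gives $\beta\ge\frac12$ and $g_{11}g_{22}=g_s^2\beta^2(\beta+1)(\beta-3)$, so $\beta>3$. If $\nu\ge2$, it gives $\beta\ge\frac32$. Thus \emph{stability at all large $k$ requires $\beta>1$ at every pole in the lower half-plane}.

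This is impossible. If $Q$ has four distinct roots, $w$ is elliptic, with two poles of opposite residue in each period cell. Both signs of $\beta$ then occur in the lower half-plane. Otherwise $Q$ has a real double root $w_d$ besides the two turning points. By Eq.~\eqref{Q}, $1/(w-w_d)$ then oscillates harmonically. Its zeros are nonreal and come in conjugate pairs, so $w$ again has a pole in the lower half-plane. All four roots of $Q$ are now real and hence lie in $[-n,n]$. For $\delta_0=0$ their sum is $-2\Delta/g_s=-4ng_a/g_s$, which gives $|\beta|\le1$. In both cases we have a contradiction, so there are arbitrarily large unstable $k$. Together with Eq.~\eqref{gs0}, this proves (iii).

This argument does not bound the growth rates, and bands at large $k$ may be very weak. The instability as a whole, however, does not fade under strong driving. Take $g_{11}=g_{22}=g$, $\delta_0=0$ and atoms starting in \ket{1}. Put $\gamma=g_sn/2$ and choose $\eps=\Omega+\gamma$, which lies at the spin-spin resonance of Ref.~\cite{chen}. In the dressed basis, remove from $u_\pm,v_\pm$ the phases of the background and the factors $e^{-i\Omega t}$ and $e^{i\Omega t}$, respectively. The period average of Eq.~\eqref{bdg} is then, up to $O(1/\Omega)$,
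\[
i\dot u_+=\tfrac12gn(u_++u_-)+\gamma v_+,\qquad i\dot u_-=\tfrac12gn(u_++u_-),
\]
with the same equations for $u\leftrightarrow v$ and $i\to-i$. Since $T=2\pi/\Omega+O(\Omega^{-3})$, this system reproduces the propagator over one period up to $O(\Omega^{-2})$. The Floquet exponents therefore converge to the roots of
\[
\lambda^4+(g^2n^2-\gamma^2)\lambda^2-\tfrac14g^2n^2\gamma^2=0 .
\]
The left side is negative at $\lambda=|\gamma|/2$, so one root exceeds $|g_s|n/4$. Miscible dressed states thus have modes growing at more than half the peak rate $|g_s|n/2$ at which immiscible ones demix.

In summary, the miscibility of dressed states has an exact meaning at every coupling strength, and on resonance its reversal is tied to self-trapping. Without detuning, full linear stability occurs only for spin-independent interactions. The proofs extend to nonzero detuning except in two special cases, which we leave open: $g_s=\Delta=0$ with $g_a\neq0$, and orbits for which $Q$ has a double root while $|g_a|>|g_s|>0$. Since the unstable wave numbers form an open set, the instability is present in every sufficiently large periodic box. A small trapped cloud has a discrete spectrum and is not covered, so there is no conflict with the long-lived oscillations of Ref.~\cite{nicklas11}. Box and ring traps should allow a direct test of Eq.~\eqref{omc}, by following the growth of the longest spin waves as the coupling is varied.

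\end{document}
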